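\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\ms}{\mathfrak s}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}[1]{\Lambda^{#1}V}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}

\title{Oda's conjecture for belt polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Oda conjectured that the lattice points of $P+Q$ are sums of lattice
  points of $P$ and of $Q$ whenever $P$ is smooth and its normal fan
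  refines that of $Q$. Haase, Nill, Paffenholz and Santos showed that
  smoothness is superfluous in the plane.

  We prove the conjecture in every dimension, again without smoothness,
  when the normal fan of $P$ is the fan of a hyperplane arrangement. We
  also show that the toric ring of such a polytope is Koszul, and that
  it has property $N_p$ if all edges have length at least~$p$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Adding two lattice points is easy. Taking the sum apart again is
surprisingly hard.

Let $P,Q\subset\R^d$ be lattice polytopes, that is, polytopes with
vertices in $\Z^d$. Addition defines a map
\[
  \ms:(P\cap\Z^d)\times(Q\cap\Z^d)\;\longrightarrow\;(P+Q)\cap\Z^d ,
\]
and one would like to read off from the normal fans that it is onto. In
toric geometry, $\ms$ is the multiplication of sections of two line
bundles. A lattice polytope is \emph{smooth} if the primitive edge
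vectors at each vertex form a lattice basis.

\begin{conjecture}[Oda~\cite{Oda}]
  The map $\ms$ is onto whenever $P$ is smooth and its normal fan refines
  the normal fan of $Q$.
\end{conjecture}

A companion question concerns the ring
$R(P)=\bigoplus_{k\ge0}\kk[kP\cap\Z^d]$, where $\kk$ is any field. Oda's
conjecture implies that $R(P)$ is generated in degree one if $P$ is
smooth. B{\o}gvad's conjecture adds that the relations are then
generated by quadrics; see~\cite{Stu}. Two stronger properties are often
asked for. The ring is \emph{Koszul} if $\kk$ has a linear free
resolution over it. It has \emph{property $N_p$} if
$\Tor_j^{\Sym R(P)_1}(R(P),\kk)_k=0$ for $j\le p$ and $k\ge j+2$.

Fakhruddin~\cite{Fak} proved Oda's conjecture for polygons, and Haase,
Nill, Paffenholz and Santos~\cite{HNPS} removed the smoothness
assumption there. In dimension three the case $Q=kP$ was settled in
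2026; see~\cite{CL} for a short proof and its history. In arbitrary
dimension the conjecture is known for fans with at most $d+3$
rays~\cite{Rob} and for combinatorial products of
simplices~\cite{Ike,CLL}. Howard~\cite{How} proved projective normality
for torus orbit closures in flag varieties of type~$A$. For a general
lattice polytope one has to dilate by a factor that grows with the
dimension: $R(dP)$ is Koszul~\cite{BGT}, and $R((d-1+p)P)$ has
property~$N_p$~\cite{HSS}.

We treat a class in which the dimension, the number of facets and the
singularities are all unrestricted. Call a nonzero vector $u\in\Z^d$ a
\emph{belt direction} of $P$ if the hyperplane $u^\perp$ is a union of
cones of the normal fan of $P$. If all edges of $P$ are parallel to belt
directions, then $P$ is a \emph{belt polytope}. This says that the
normal fan of $P$ is the fan of a hyperplane arrangement. Zonotopes are
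belt polytopes, and so are all polytopes obtained from them by moving
facets without changing the normal fan.

\begin{theorem}\label{thm:main}
  Let $P,Q\subset\R^d$ be lattice polytopes such that every edge of $Q$
  is parallel to a belt direction of $P$. Then $\ms$ is onto. In
  particular, this holds if $P$ is a belt polytope whose normal fan
  refines that of $Q$.
\end{theorem}

\begin{theorem}\label{thm:syz}
  Let $P$ be a lattice belt polytope.
  \begin{enumerate}
  \item[(a)] The ring $R(P)$ is Koszul. In particular, it is generated in
    degree one and its relations are generated by quadrics.
  \item[(b)] If all edges of $P$ have lattice length at least $p\ge1$,
    then $R(P)$ has property $N_p$.
  \end{enumerate}
\end{theorem}

In geometric language the two theorems read as follows.

\begin{corollary}
  Let $X$ be the toric variety of an essential central arrangement of
  rational hyperplanes. Let $L$ be an ample and $N$ a nef line bundle on
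  $X$. Then
  \[
    H^0(X,L)\otimes H^0(X,N)\longrightarrow H^0(X,L\otimes N)
  \]
  is onto, the section ring of $L$ is Koszul, and $L^{p}$ has property
  $N_p$ for all $p\ge1$.
\end{corollary}

The smooth varieties of this kind are the strongly symmetric ones
of~\cite{CRT}. They include the varieties of Weyl chambers of all types.
If singularities are allowed, then every complete toric variety has a
toric birational modification of this kind: extend all walls of its fan
to hyperplanes.

Both conditions on the fans matter. For $d\ge3$ refinement alone is not
enough. Take $Q=\conv(0,e_1,e_2)\subset\R^3$ and $P=Q+[0,(1,1,3)]$. Then
$(1,1,1)$ lies in $P+Q$, but $P$ has no lattice point with third
coordinate~$1$. Nor is it enough that both normal fans coarsen the same
arrangement. For the segments $[0,(1,1)]$ and $[0,(1,-1)]$, the point
$(1,0)$ is missed by $\ms$.

We do not settle Oda's conjecture in general. Most smooth polytopes are
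not belt polytopes, and for nef $Q$ we leave the conjecture open even in
dimension three. The planar theorem of~\cite{HNPS} is not a special case
of Theorem~\ref{thm:main} either.

Our proofs rest on a covering of all real points of a Minkowski sum.
Such coverings were introduced into the subject by Gubeladze~\cite{Gub}
and, for pairs of polytopes, by Haase and Hofmann~\cite{HH}, who obtain
them from long edges. Ogata~\cite{Oga} used segment summands to prove
normality in dimension three. The last step towards the Koszul property
follows the method of diagonal subalgebras from~\cite{CHTV}.

\section{Translates of the edge zonotope cover}

For a finite set $U\subset\Z^d$, write $Z(U)=\sum_{u\in U}[0,u]$. The
following statement drives everything else. It is proved by looking at
the intersection of one polytope with the reflection of the other, as
in~\cite{How,HNPS}.

\begin{proposition}\label{prop:cover}
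  Let $Q$ be a lattice polytope, and suppose that $U$ contains a nonzero
  vector parallel to each edge of $Q$. Then $Z=Z(U)$ satisfies
  \[
    Q+Z=\bigcup_{y\in Q\cap\Z^d}(y+Z).
  \]
\end{proposition}

\begin{proof}
  Let $z\in Q+Z$ be any real point. We need a lattice point in
  $Q\cap(z-Z)$. Among the faces of $Q$ that meet $z-Z$, choose one, $F$,
  of smallest dimension. Let $E$ be its affine hull. The convex set
  $E\cap(z-Z)$ meets $F$ and misses the relative boundary of $F$.
  Therefore
  \begin{equation}\label{eq:slice}
    E\cap(z-Z)\subseteq F .
  \end{equation}

  The edges of $F$ span the direction space of $E$, so some $B\subseteq U$
  is a basis of this space. Choose a point $z-\sum_{u\in U}\lambda_uu$ of
  $F$ with all $\lambda_u\in[0,1]$. Now let the $\lambda_u$ with $u\in B$
  range over $[0,1]$ and keep the others fixed. The point sweeps out a
  parallelepiped $\Pi\subseteq E\cap(z-Z)$, whose translates by
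  $\sum_{u\in B}\Z u$ cover $E$. One of these translates contains a vertex
  of $F$. Hence $\Pi$ contains a lattice point, and this point lies in $F$
  by~\eqref{eq:slice}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

To apply Proposition~\ref{prop:cover}, we split a zonotope off $P$.

\begin{lemma}\label{lem:split}
  Let $U$ be a set of pairwise non-parallel primitive belt directions of
  a lattice polytope $P$. Let $p\ge1$ be an integer such that every edge
  of $P$ parallel to a vector in $U$ has lattice length at least $p$.
  Then $P=P'+pZ(U)$ for a lattice polytope $P'$ whose normal fan coarsens
  that of $P$.
\end{lemma}

\begin{proof}
  Let $h_P$ and $h_Z$ be the support functions of $P$ and $Z(U)$. No
  hyperplane $u^\perp$ with $u\in U$ meets the interior of a maximal cone
  of the normal fan of $P$. So $h=h_P-p\,h_Z$ is linear on each maximal
  cone, with gradient in $\Z^d$.

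  Consider the wall dual to an edge $[v,v+\ell w]$ of $P$, with $w$
  primitive and $\ell\ge1$. When we cross from the cone of $v$ to that of
  $v+\ell w$, the gradient of $h_P$ increases by $\ell w$. The gradient of
  $h_Z$ increases by $w$ if $w$ or $-w$ lies in $U$, and is unchanged
  otherwise. Thus $h$ is convex across every wall. It is therefore convex,
  and it is the support function of the required polytope $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $U$ contain one primitive vector for each edge direction of $Q$, and
  put $Z=Z(U)$. Lemma~\ref{lem:split} with $p=1$ gives $P=P'+Z$. By
  Proposition~\ref{prop:cover},
  \[
    P+Q=P'+Z+Q=P'+Z+(Q\cap\Z^d)=P+(Q\cap\Z^d).
  \]
  So each $z\in(P+Q)\cap\Z^d$ has the form $x+y$ with $x\in P$ and
  $y\in Q\cap\Z^d$, and $x=z-y$ is a lattice point.

  For the last sentence of the theorem, note that if the normal fan of $P$
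  refines that of $Q$, then each edge of $Q$ is parallel to an edge
  of~$P$.
\end{proof}

Applied to $P'$ in place of $Q$, the proposition also shows that a
lattice belt polytope is a union of lattice translates of a single
lattice zonotope.

\section{Convex covers control Koszul cycles}

Proposition~\ref{prop:cover} is about real points, and this allows us to
iterate it. The price is that we must admit arbitrary convex sets,
because intersections of translates of $Z$ need not be lattice polytopes.

For a compact convex set $W\subset\R^d$, let $\Gamma(W)$ be the
$\kk$-span of the Laurent monomials $x^m$ with $m\in W\cap\Z^d$. Fix a
lattice polytope $Q$, and let $V$ be the vector space with basis $e_y$,
$y\in Q\cap\Z^d$. For $i\ge0$ we have the Koszul complex
\[
  \cK_i(W):\quad
  0\to\ext{i}\otimes\Gamma(W)\to\ext{i-1}\otimes\Gamma(W+Q)\to\dots\to
  \Gamma(W+iQ)\to0 .
\]
Its differential is $\partial=\sum_y\iota_y\otimes x^y$, where $\iota_y$
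denotes contraction with the dual basis vector of $e_y$. Let $C_i(W)$ be
the space of cycles in the first term $\ext{i}\otimes\Gamma(W)$. Thus
$C_0(W)=\Gamma(W)$. We call $W$ \emph{$i$-exact} if $\cK_i(W)$ is exact
at all other terms. Every $W$ is $0$-exact, and the empty set is
$i$-exact for all $i$.

All these spaces lie in $\Lambda V\otimes\kk[\Z^d]$ and grow with $W$.
For $y\in\Z^d$ we have $C_i(y+W)=x^yC_i(W)$.

\begin{lemma}\label{lem:step}
  Let $i\ge1$. Suppose that $W+Q$ is $(i-1)$-exact and that
  \[
    C_{i-1}(W+Q)=\sum_{y\in Q\cap\Z^d}x^y\,C_{i-1}(W).
  \]
  Then $W$ is $i$-exact.
\end{lemma}

\begin{proof}
  Deleting the first term of $\cK_i(W)$ leaves $\cK_{i-1}(W+Q)$. So we
  only have to show that the elements of $C_{i-1}(W+Q)$ are boundaries.
  For $c\in C_{i-1}(W)$ we have
  $\partial(e_y\wedge c)=x^yc-e_y\wedge\partial c=x^yc$.
\end{proof}

\begin{lemma}\label{lem:nerve}
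  Let $B_1,\dots,B_n$ be compact convex sets with convex union $B$. Let $W$
  be a compact convex set such that $B'+W$ is $i$-exact for every compact
  convex $B'$. Then
  \[
    C_i(B+W)=\sum_{j=1}^n C_i(B_j+W).
  \]
\end{lemma}

\begin{proof}
  Write $B_\sigma=\bigcap_{j\in\sigma}B_j$. For a compact convex set $W'$,
  consider the complex
  \begin{equation}\label{eq:cech}
    \dots\to\bigoplus_{|\sigma|=2}\Gamma(B_\sigma+W')\to
    \bigoplus_{j}\Gamma(B_j+W')\to\Gamma(B+W')\to0 ,
  \end{equation}
  whose maps are alternating sums of inclusions. A monomial $x^z$ belongs
  to $\Gamma(B_\sigma+W')$ exactly when $B_\sigma$ meets $z-W'$. The sets
  $B_j\cap(z-W')$ form a finite cover of the convex set $B\cap(z-W')$ by
  compact convex sets. If this set is empty, the $x^z$-part
  of~\eqref{eq:cech} is zero. Otherwise it is the augmented chain complex
  of the nerve of the cover, and the nerve is contractible by the nerve
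  theorem. So~\eqref{eq:cech} is exact.

  Take $W'=W+qQ$ for $0\le q\le i$, and tensor with $\ext{i-q}$. This gives
  a bounded double complex with exact rows. Its columns are $\cK_i(B+W)$
  and direct sums of complexes $\cK_i(B_\sigma+W)$. By assumption, the
  columns have homology only in their first terms. Hence these homology
  groups form an exact sequence, and its last map
  $\bigoplus_jC_i(B_j+W)\to C_i(B+W)$ is onto.
\end{proof}

\begin{proposition}\label{prop:exact}
  Let $U$ and $Z$ be as in Proposition~\ref{prop:cover}. Then $W+iZ$ is
  $i$-exact for every compact convex set $W$ and every $i\ge0$.
\end{proposition}

\begin{proof}
  We use induction on $i$. Let $i\ge1$ and put $W'=W+(i-1)Z$. By
  induction, $B'+W'$ is $(i-1)$-exact for all compact convex $B'$. Apply
  Lemma~\ref{lem:nerve} to the cover of $Q+Z$ from
  Proposition~\ref{prop:cover}. It yields
  \[
    C_{i-1}(Q+Z+W')=\sum_{y\in Q\cap\Z^d}x^y\,C_{i-1}(Z+W').
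  \]
  By Lemma~\ref{lem:step}, the set $Z+W'=W+iZ$ is $i$-exact.
\end{proof}

We need one more tool, for adding a single segment.

\begin{lemma}\label{lem:segment}
  Let $u\in\Z^d\setminus\{0\}$ and $I=[0,u]$. If $W$ is $i$-exact, then
  \[
    0\to C_i(W)\to C_i(W+I)^{\oplus2}\to C_i(W+2I)\to0
  \]
  is exact, where the maps are $f\mapsto(-x^uf,f)$ and
  $(g,h)\mapsto g+x^uh$.
\end{lemma}

\begin{proof}
  Let $W'$ be compact and convex. The sets $W'+I$ and $W'+I+u$ have union
  $W'+2I$ and intersection $W'+u$, as one sees on each line parallel to
  $u$. So the sequence is exact with $\Gamma$ in place of $C_i$ and $W'$ in
  place of $W$. Taking $W'=W+qQ$, we obtain a short exact sequence of
  complexes
  \[
    0\to\cK_i(W)\to\cK_i(W+I)^{\oplus2}\to\cK_i(W+2I)\to0 .
  \]
  The claim is the beginning of its long exact homology sequence, since
  $\cK_i(W)$ is exact at its second term.
\end{proof}

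\section{Proof of Theorem~\ref{thm:syz}}

Let $P$ be a lattice belt polytope and $R=R(P)$. Let $U$ contain one
primitive vector for each edge direction of $P$, and put $Z=Z(U)$. We call
a lattice polytope \emph{adapted} if each of its edges is parallel to a
vector in $U$. Minkowski sums of adapted polytopes are adapted. By
Lemma~\ref{lem:split},
\[
  P=P_0+Z\qquad\text{with $P_0$ adapted.}
\]
We begin with part~(b), which is shorter.

\begin{proof}[Proof of part (b)]
  Form the complexes $\cK_i$ with $Q=P$. We claim:
  \begin{equation}\label{eq:claim}
    \text{if $i\ge1$ and $N$ is adapted, then $N+(i-1)Z$ is $i$-exact.}
  \end{equation}
  For $i=1$ this says that $V\otimes\Gamma(N)\to\Gamma(P+N)$ is onto, which
  is Theorem~\ref{thm:main}.

  Let $i\ge2$ and $W=N+(i-1)Z$. By Proposition~\ref{prop:exact}, the set
  $B'+W$ is $(i-1)$-exact for every compact convex $B'$. In particular,
  $W+P$ is $(i-1)$-exact. Cover $P=P_0+Z$ by the sets $y+Z$ with
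  $y\in P_0\cap\Z^d$, using Proposition~\ref{prop:cover}. Then
  Lemma~\ref{lem:nerve} gives
  \[
    C_{i-1}(W+P)=\sum_{y\in P_0\cap\Z^d}x^y\,C_{i-1}(W+Z).
  \]

  Next we remove the segments of $Z$ one at a time. For $U'\subset U$ and
  $u\in U\setminus U'$, put
  \[
    W'=N+Z(U')+Z(U\setminus\{u\})+(i-2)Z .
  \]
  This polytope is $(i-1)$-exact by~\eqref{eq:claim} for $i-1$. Moreover,
  $W'+[0,u]=W+Z(U')$. So Lemma~\ref{lem:segment} gives
  \[
    C_{i-1}\bigl(W+Z(U'\cup\{u\})\bigr)
    =C_{i-1}\bigl(W+Z(U')\bigr)+x^u\,C_{i-1}\bigl(W+Z(U')\bigr).
  \]
  It follows that $C_{i-1}(W+Z)$ is the sum of the spaces $x^vC_{i-1}(W)$,
  where $v$ runs through the sums of subsets of $U$. All the points $y+v$
  lie in $P\cap\Z^d$. Hence Lemma~\ref{lem:step} applies, and
  \eqref{eq:claim} follows.

  Now let all edges of $P$ have length at least $p$. By
  Lemma~\ref{lem:split}, $P$ is the sum of $pZ$ and an adapted polytope.
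  So by~\eqref{eq:claim}, $qP$ is $(j+1)$-exact for all $q\ge1$ and
  $0\le j\le p$. The homology of $\cK_{j+1}(qP)$ at its second term is
  $\Tor_j^{\Sym V}(R,\kk)_{j+q+1}$. These groups therefore vanish, which is
  property~$N_p$.
\end{proof}

For part~(a) we form the complexes $\cK_i$ with $Q=P_0$, and we compare
$R$ with a Segre product of polynomial rings. Put
\[
  S=\Sym V,\qquad T=\kk[a_u,b_u: u\in U],\qquad
  A=\bigoplus_{k\ge0}S_k\otimes T_{k\one}.
\]
Here $T$ is $\Z^U$-graded, with $a_u$ and $b_u$ in the $u$-th unit degree,
and $\one=(1,\dots,1)$. The substitution $e_y\mapsto x^y$, $a_u\mapsto1$,
$b_u\mapsto x^u$ defines a graded ring homomorphism $A\to R$. It need not
be onto.

For a graded $A$-module $M$ that is bounded below, let
\[
  \reg M=\sup\{k-j:\Tor^A_j(M,\kk)_k\neq0\}.
\]
The long exact sequence of $\Tor$ shows that an exact sequence
$\dots\to M_1\to M_0\to M\to0$ satisfies
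\begin{equation}\label{eq:reg}
  \reg M\le\sup_i\,(\reg M_i-i).
\end{equation}

We use the following standard facts; see~\cite[Section~6]{CHTV}
or~\cite[Chapter~3]{PP}. A Segre product of Koszul algebras is Koszul. A
Segre product of modules over them, each generated in degree zero and with
a linear resolution, again has a linear resolution.

In particular, $A$ is Koszul. For $i\in\N$ and $\alpha\in\N^U$, consider
the $A$-module
\[
  A(i,\alpha)=\bigoplus_kS_{k-i}\otimes T_{k\one-\alpha}.
\]
It begins in degree $c=\max(\{i\}\cup\{\alpha_u:u\in U\})$. After a shift
by $c$, it is a Segre product of shifted powers of the maximal ideals of
$S$ and of the rings $\kk[a_u,b_u]$. Such powers have linear resolutions.
Hence
\begin{equation}\label{eq:segre}
  \reg A(i,\alpha)=c .
\end{equation}

\begin{lemma}\label{lem:regular}
  As an $A$-module, $R$ satisfies $\reg R\le1$.
\end{lemma}

\begin{proof}
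  We resolve $R$ by the $A$-modules
  \[
    M_i=\bigoplus_{k\ge i}S_{k-i}\otimes C_i(kZ),\qquad i\ge0,
  \]
  on which $T$ acts through $a_u\mapsto1$ and $b_u\mapsto x^u$.

  \emph{We first show that $\reg M_i\le i+1$.} For $\alpha\in\N^U$, put
  $Z_\alpha=\sum_u\alpha_u[0,u]$, and consider the $T$-module
  \[
    Y_i=\bigoplus_{\alpha\ge i\one}C_i(Z_\alpha).
  \]
  By Proposition~\ref{prop:exact}, each $Z_\alpha$ with $\alpha\ge i\one$ is
  $i$-exact. So by Lemma~\ref{lem:segment}, the Koszul complex of $Y_i$ with
  respect to $a_u,b_u$ is exact in every multidegree $\alpha$ with
  $\alpha_u\ge i+2$. The Koszul complex with respect to all variables of $T$
  is the total complex of a double complex with copies of this complex as
  rows. It is therefore exact in the same multidegrees. Thus the minimal
  free resolution of $Y_i$ over $T$ has all its generators in degrees
  $\alpha\in\{i,i+1\}^U$.

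  Apply the exact functor $Y\mapsto\bigoplus_kS_{k-i}\otimes Y_{k\one}$ to
  this resolution. We obtain a resolution of $M_i$ by direct sums of modules
  $A(i,\alpha)$ with $\alpha\in\{i,i+1\}^U$. Now \eqref{eq:reg} and
  \eqref{eq:segre} give $\reg M_i\le i+1$.

  \emph{Next we construct the resolution.} Fix $k\ge0$, and consider the
  double complex with terms
  \[
    S_{k-i}\otimes\ext{i-q}\otimes\Gamma(kZ+qP_0),\qquad 0\le q\le i\le k .
  \]
  One differential is $\partial$, which raises $q$. The other is
  $\delta=\sum_ye_y\otimes\iota_y\otimes1$, which lowers $i$. They
  anticommute, and both lower the total degree $i-q$ by one.

  For fixed $i$ we see the complex $S_{k-i}\otimes\cK_i(kZ)$. By
  Proposition~\ref{prop:exact}, its only homology is
  $S_{k-i}\otimes C_i(kZ)$, located at $q=0$. For fixed $q$ we see the part of
  degree $k-q$ of the Koszul complex of $S$, tensored with
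  $\Gamma(kZ+qP_0)$. This is exact for $q<k$. For $q=k$ it is the single space
  $\Gamma(kP)$, in total degree zero. Comparing the two computations, we find
  that
  \[
    0\to(M_k)_k\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }(M_1)_k
    \xrightarrow{\ \delta\ }(M_0)_k\to0
  \]
  has homology only at $(M_0)_k$, and that this homology has dimension
  $\dim\Gamma(kP)$.

  Let $\mu:(M_0)_k=S_k\otimes\Gamma(kZ)\to\Gamma(kP)$ be multiplication. It
  vanishes on the image of $\delta$, by the definition of $C_1$. It is onto,
  by $k$ applications of Proposition~\ref{prop:cover}. Counting dimensions, we
  see that its kernel is the image of $\delta$. The maps $\delta$ and $\mu$
  commute with the action of $A$. So
  \[
    \dots\to M_2\to M_1\to M_0\to R\to0
  \]
  is an exact sequence of $A$-modules, and~\eqref{eq:reg} gives $\reg R\le1$.
\end{proof}

\begin{proof}[Proof of part (a)]
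  Call a graded $R$-module $M$ \emph{linear} if it vanishes in negative
  degrees and satisfies $\reg M\le0$ as an $A$-module. The module $\kk$ is
  linear because $A$ is Koszul.

  A linear module $M$ is generated over $A$, and hence over $R$, by its part
  $M'$ of degree zero. Let $K$ be the kernel of $R\otimes_\kk M'\to M$. It
  vanishes in degrees $\le0$. By Lemma~\ref{lem:regular} and the long exact
  sequence of $\Tor^A$,
  \[
    \reg K\le\max\{\reg R,\ \reg M+1\}\le1 .
  \]
  So the shifted module $K(1)$ is linear again. Starting from $M=\kk$ and
  repeating this step, we obtain a linear free resolution of $\kk$ over~$R$.
\end{proof}

\end{document}
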